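\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\xs}{x^\star}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{A Short Convergence Proof for\\ Binary Iterative Hard Thresholding via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary Iterative Hard Thresholding (BIHT) estimates a sparse unit vector from the signs of Gaussian measurements. Mazumdar and Mukherjee recently showed that the original algorithm, which does not normalize its iterates, reaches error $\eps$ from $\widetilde O(s/\eps)$ measurements, uniformly over $s$-sparse targets. Their analysis rests on the restricted approximate invertibility condition (RAIC), which they import from a long argument of Matsumoto and Mazumdar.

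We prove their theorem from first principles in about two pages, RAIC included. Convexity of $z\mapsto\|Az\|_1$ bounds the discontinuous BIHT correction by a Lipschitz finite difference, so one Chernoff bound on one net suffices. Convergence is then an induction on a single inequality. The proof keeps the iteration count and saves a factor $\sqrt{\log(1/\eps)}$ in the number of measurements. One more union bound covers adversarial sign flips.
\end{abstract}

\section{Introduction}

One-bit compressed sensing \cite{BB08} asks for an estimate of an $s$-sparse unit vector $\xs\in\R^n$, given a matrix $A\in\R^{m\times n}$ and the bits
\[
  y=\sign(A\xs)\in\{\pm1\}^m .
\]
Jacques, Laska, Boufounos and Baraniuk \cite{JLBB13} showed that, for Gaussian $A$, accuracy $\eps$ becomes possible at $m=\widetilde\Theta(s/\eps)$. They also introduced BIHT. It starts from an $s$-sparse unit vector $x^{(0)}$, iterates
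\begin{equation}\label{eq:biht}
  x^{(t+1)}\in\cT_s\Bigl(x^{(t)}+\frac{\eta}{2m}A^\top\bigl(y-\sign(Ax^{(t)})\bigr)\Bigr),
  \qquad \eta=\sqrt{2\pi},
\end{equation}
and outputs $x^{(T)}/\|x^{(T)}\|_2$. The operator $\cT_s$ keeps $s$ coordinates of largest magnitude, and ties may be broken in any way.

The first sharp analyses concerned a variant that rescales each iterate to unit length. Friedlander, Jeong, Plan and Y{\i}lmaz \cite{FJPY20} introduced a restricted approximate invertibility condition to study it. Matsumoto and Mazumdar proved a RAIC with $\widetilde O(s/\eps)$ measurements \cite{MM24a}, and then a version that tolerates sign flips \cite{MM24b}. Their proof counts the hyperplanes separating two vectors, treats large and small distances separately, and takes a union bound over the sign patterns that occur near each point of a net. Chen and Yuan \cite{CY24} merged the two distance regimes in a covering argument for general quantizers. Chen and Maleki \cite{CM26} extended the guarantee to targets that are not exactly sparse.

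The algorithm \eqref{eq:biht} itself was first shown to converge by Mazumdar and Mukherjee \cite{MMu26}. They take the RAIC of \cite{MM24a} as a black box and run a coupled induction on the direction and the length of the iterate. A complete proof along this route therefore includes the probabilistic analysis of \cite{MM24a}, where most of the work lies. We replace that analysis by a short convexity argument, and we also shorten the induction.

\subsection{Our Results}

\paragraph{A self-contained proof without noise.}
We reprove the main theorem of \cite{MMu26}, which is Theorem~4.1 there.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Let $0<\eps\le1/64$ and let $A$ be Gaussian with $m\gtrsim\frac s\eps\log\frac{en}{s\eps}$ rows. With high probability, BIHT recovers every sparse unit target to accuracy $\eps$ in $1+\lceil\log_2(1/(64\eps))\rceil$ steps, from every sparse unit starting point.
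\end{theorem}

The algorithm, the horizon and the uniformity are those of \cite{MMu26}. Our measurement bound is smaller than theirs by a factor $\sqrt{\log(2e/\eps)}$, which also appears in the bounds of \cite{MM24a,CM26} for the normalized variant. The only outside inputs are the two textbook facts in Section~\ref{sec:random}.

\paragraph{Sign flips cost one more union bound.}
The same two lemmas give the early-recovery guarantee of \cite{MMu26} under corruption.

\begin{theorem}[Informal version of Theorem~\ref{thm:adv}]
With the same number of measurements, and with a small fraction $\tau$ of the signs flipped adversarially, BIHT reaches error $\gamma=\eps+O\bigl(\sqrt{\eps\tau}+\tau\sqrt{\log(2e/\tau)}\bigr)$ in $O(\log(1/\gamma))$ steps.
\end{theorem}

\section{Preliminaries}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and put $\sign(0)=1$. In a hypothesis, $a\gtrsim b$ means $a\ge Cb$ for a sufficiently large absolute constant $C$. Throughout, $1\le s\le n$, $0<\rho<1$, and $A\in\R^{m\times n}$ has independent $\mathcal N(0,1)$ entries. Let
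\[
  K=\{w\in\R^n:\|w\|=1,\ \|w\|_0\le 2s\}.
\]
The correction term in \eqref{eq:biht} and its noiseless form are
\[
  g_y(z)=\frac{\eta}{2m}A^\top\bigl(y-\sign(Az)\bigr),
  \qquad
  h_A(p,q)=\frac{\eta}{2m}A^\top\bigl(\sign(Ap)-\sign(Aq)\bigr).
\]

\subsection{Deterministic Tools}

Both parts of the next lemma are standard.

\begin{lemma}[Thresholding and normalizing]\label{lem:det}
\leavevmode
\begin{enumerate}
\item[(a)] If $z\in\cT_s(v)$ and $b$ is $s$-sparse, then $\|z-b\|\le2\max_{w\in K}\ip{v-b}{w}$.
\item[(b)] If $z,b\ne0$, then $\bigl\|z/\|z\|-b/\|b\|\bigr\|\le2\|z-b\|/\|b\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expanding $\|v-z\|^2\le\|v-b\|^2$ gives $\|z-b\|^2\le2\ip{v-b}{z-b}$, and $z-b$ is $2s$-sparse. (b) Both unit vectors are within $\|z-b\|/\|b\|$ of $z/\|b\|$.
\end{proof}

\subsection{Random Matrix Tools}\label{sec:random}

\begin{fact}[Polar coordinates and Archimedes' theorem]\label{fact:polar}
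A standard Gaussian vector in $\R^3$ equals $R\theta$, where its length $R$ and its direction $\theta$ are independent. For each unit vector $p\in\R^3$, the variable $\ip\theta p$ is uniform on $[-1,1]$.
\end{fact}

\begin{fact}[Volumetric net]\label{fact:net}
For $0<\delta\le1/8$ there is a set $N=-N\subseteq K$ with $\log|N|=O\bigl(s\log\frac{en}{s\delta}\bigr)$ such that every $p\in K$ has a neighbor $p'\in N$ for which $p-p'$ is $2s$-sparse and $\|p-p'\|\le\delta^2$.
\end{fact}

To obtain $N$, let $k=\min\{2s,n\}$. In the unit sphere of each of the $\binom nk$ coordinate subspaces of dimension $k$, take a $\delta^2$-net with at most $(3/\delta^2)^k$ points \cite[Corollary~4.2.13]{Ver18}, together with their negatives. Any seminorm $G$ satisfies $G(p)\le G(p')+\delta^2\max_KG$ for $p\in K$, and hence
\begin{equation}\label{eq:seminorm}
  \max_KG\le\tfrac43\max_NG .
\end{equation}

\section{Overview of Techniques}

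\paragraph{The discontinuity.}
RAIC says that $h_A(p,q)$ is close to its mean $p-q$ in every sparse direction, uniformly over sparse unit vectors $p$ and $q$. For one fixed pair this is a routine concentration bound. Uniformity is the difficulty, because $h_A$ jumps whenever $p$ or $q$ crosses a measurement hyperplane. To round $p$ and $q$ to a net, one seems to need control of all the signs that the rounding can change.

\paragraph{Finite differences.}
We avoid this by removing the signs before rounding. The vector $\frac{\eta}{2m}A^\top\sign(Az)$ is a subgradient of the convex function $F(z)=\frac{\eta}{2m}\|Az\|_1$, so its component along $w$ lies between the backward and forward difference quotients of $F$. The forward quotient at $p$ minus the backward quotient at $q$ is thus an upper bound for $\ip{h_A(p,q)}{w}$. With step $\delta$, this bound has three useful properties.
\begin{itemize}
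\item Its mean exceeds $\ip{p-q}{w}$ by at most $\delta$.
\item Each row contributes to it with probability at most $\|p-q\|+\delta$, so it concentrates well.
\item It is $O(1/\delta)$-Lipschitz on sparse vectors, so rounding to a $\delta^2$-net costs only $O(\delta)$.
\end{itemize}

Bounding subgradients by difference quotients is a classical device. It underlies the convergence of gradients of convex functions \cite[Theorem~25.7]{Roc70}, and Niemiro \cite{Nie92} used convexity in a similar way to control empirical subgradients in $M$-estimation. Plan and Vershynin \cite{PV14} softened the Hamming distance before passing to a net, for a related reason. The subgradient view of BIHT is from \cite{JLBB13}. What we add is the observation that a difference of two quotients keeps the small variance needed for the rate $s/\eps$.

\paragraph{One invariant.}
From \cite{MMu26} we take the idea of comparing $x^{(t+1)}$ with $\|x^{(t)}\|\xs$, together with the identity \eqref{eq:identity} below. We track only the distance between these two vectors, and bound it by a geometric sequence. The horizon ends before the error floor affects this bound. So the induction needs neither a case distinction at the floor nor a separate analysis of the first iterate.

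\section{Main Results}

\subsection{Noiseless Measurements}

\begin{theorem}[Convergence of BIHT]\label{thm:main}
Let $0<\eps\le1/64$ and $T=1+\lceil\log_2(1/(64\eps))\rceil$, and suppose that
\begin{equation}\label{eq:m}
  m\gtrsim\frac1\eps\Bigl(s\log\frac{en}{s\eps}+\log\frac1\rho\Bigr).
\end{equation}
With probability at least $1-\rho$, for all $s$-sparse unit vectors $\xs,x^{(0)}$ and all choices of tie-breaking, the iteration \eqref{eq:biht} with $y=\sign(A\xs)$ satisfies $x^{(T)}\neq0$ and
\[
  \Bigl\|\frac{x^{(T)}}{\|x^{(T)}\|}-\xs\Bigr\|\le\eps .
\]
\end{theorem}

The proof consists of one probabilistic lemma and one deterministic lemma.

\begin{lemma}[RAIC by convexity]\label{lem:raic}
Let $0<\delta\le1/8$ and $m\gtrsim\delta^{-1}\bigl(s\log\frac{en}{s\delta}+\log\frac1\rho\bigr)$. With probability at least $1-\rho$,
\[
  \ip{h_A(p,q)-(p-q)}{w}\le\sqrt{\delta\|p-q\|}+15\delta
  \qquad\text{for all }p,q,w\in K .
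\]
\end{lemma}

\begin{proof}
The seminorm $F(z)=\frac{\eta}{2m}\|Az\|_1$ has mean $\E F(z)=\|z\|$. For $p,q,w\in K$, define
\[
  D(p,q,w)=\frac{F(p+\delta w)-F(p)+F(q-\delta w)-F(q)}{\delta}.
\]
Apply $|\alpha+\zeta|-|\alpha|\ge\zeta\sign(\alpha)$ to each row, and apply $\|z\|\le(1+\|z\|^2)/2$ to $z=p+\delta w$ and $z=q-\delta w$. This gives, respectively,
\begin{equation}\label{eq:convex}
  \ip{h_A(p,q)}{w}\le D(p,q,w),
  \qquad
  \E D(p,q,w)\le\ip{p-q}{w}+\delta .
\end{equation}

\emph{One triple.} Fix $p,q,w$ and put $\sigma=\|p-q\|+\delta$. Then $D$ is the average of $m$ independent copies of
\[
  X=\frac{\eta}{2\delta}\Bigl(|\ip a{p+\delta w}|-|\ip ap|+|\ip a{q-\delta w}|-|\ip aq|\Bigr),
\]
where $a$ is standard Gaussian. The law of $X$ depends only on the Gram matrix of $p,q,w$, so we may work in $\R^3$ and write $a=R\theta$ as in Fact~\ref{fact:polar}. The triangle inequality gives $|X|\le\eta R$. The four points $p+\delta w$, $p$, $q-\delta w$, $q$ lie within $\sigma$ of $p$. If $|\ip\theta p|>\sigma$, their inner products with $a$ all have the same sign, and the four terms of $X$ cancel. Hence
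\[
  |X|\le\eta R\cdot\mathbf 1\{|\ip\theta p|\le\sigma\}.
\]
The event in the indicator is independent of $R$ and has probability at most $\sigma$. Let $B=\E[(\eta R)^2e^{\eta R}]$, a finite absolute constant larger than $1$. Since $e^\zeta\le1+\zeta+\zeta^2e^{|\zeta|}$, for $0<\lambda\le1$ we have
\[
  \E e^{\lambda X}\le1+\lambda\E X+B\sigma\lambda^2\le\exp(\lambda\E X+B\sigma\lambda^2).
\]
Markov's inequality for $e^{\lambda mD}$, with $\lambda=\sqrt{\delta/\sigma}/(2B)$, yields
\[
  \Pr\bigl[D>\E D+\sqrt{\delta\sigma}\bigr]
  \le\exp\bigl(mB\sigma\lambda^2-m\lambda\sqrt{\delta\sigma}\bigr)=e^{-m\delta/(4B)} .
\]

\emph{All triples.} Let $N$ be the net of Fact~\ref{fact:net}. By the assumption on $m$, we have $|N|^3e^{-m\delta/(4B)}\le\rho$. Also $\sqrt{\delta\sigma}\le\sqrt{\delta\|p-q\|}+\delta$. So, with probability at least $1-\rho$,
\begin{equation}\label{eq:onnet}
  D(p,q,w)\le\ip{p-q}{w}+\sqrt{\delta\|p-q\|}+2\delta
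  \qquad\text{for all }p,q,w\in N .
\end{equation}
On this event, $2F(p)=D(p,-p,p)\le2+\sqrt{2\delta}+2\delta\le3$ for $p\in N$, and \eqref{eq:seminorm} gives $F\le2$ on $K$.

Now take any $p,q,w\in K$ and replace them by their neighbors $p',q',w'\in N$. The left side of \eqref{eq:onnet} changes by at most
\[
  \frac2\delta\bigl(F(p-p')+F(q-q')+\delta F(w-w')\bigr)\le\frac2\delta\cdot3\cdot2\delta^2=12\delta .
\]
The right side changes by at most $4\delta^2+\sqrt{2\delta^3}\le\delta$. Thus \eqref{eq:onnet} holds for all $p,q,w\in K$ with $15\delta$ in place of $2\delta$, and the first inequality in \eqref{eq:convex} finishes the proof.
\end{proof}

\begin{lemma}[The iteration]\label{lem:iter}
Let $0<\gamma\le1/64$ and $T=1+\lceil\log_2(1/(64\gamma))\rceil$. Let $\xs,x^{(0)}$ be $s$-sparse unit vectors, and suppose that $y\in\{\pm1\}^m$ satisfies
\begin{equation}\label{eq:hyp}
  \ip{g_y(u)-(\xs-u)}{w}\le2^{-11}\bigl(\|u-\xs\|+\gamma\bigr)
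  \qquad\text{for all }u,w\in K .
\end{equation}
Then the iterates \eqref{eq:biht} satisfy $\bigl|\|x^{(t)}\|-1\bigr|\le2^{-7}$ for $0\le t\le T$, and $\bigl\|x^{(T)}/\|x^{(T)}\|-\xs\bigr\|\le\gamma$.
\end{lemma}

\begin{proof}
The definition of $T$ gives $2^{-T-5}\le\gamma\le2^{-T}$. Write $r_t=\|x^{(t)}\|$ and, when $r_t>0$, $u_t=x^{(t)}/r_t$ and $e_t=\|u_t-\xs\|$. We show by induction that
\begin{equation}\label{eq:inv}
  \|x^{(t)}-r_{t-1}\xs\|\le2^{-t-7}\qquad(1\le t\le T).
\end{equation}
The left side is at least $|r_t-r_{t-1}|$, and $r_0=1$. So once \eqref{eq:inv} is known up to a time $t\ge1$, summing and then using Lemma~\ref{lem:det}(b) gives
\begin{equation}\label{eq:cons}
  |r_j-1|\le2^{-7}\quad(j\le t),
  \qquad
  e_t\le\frac{2\cdot2^{-t-7}}{r_{t-1}}\le2^{-t-5}.
\end{equation}
At $t=T$ these bounds prove the lemma.

Let $0\le t<T$ and assume \eqref{eq:inv} at times $1,\dots,t$. Then
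\[
  |r_t-1|\,e_t\le2^{-t-12}
  \qquad\text{and}\qquad
  e_t+\gamma\le3\cdot2^{-t},
\]
by \eqref{eq:cons} if $t\ge1$, and because $r_0=1$ and $e_0\le2$ if $t=0$. Signs ignore positive scaling, so the vector being thresholded is $v=r_tu_t+g_y(u_t)$, and
\begin{equation}\label{eq:identity}
  v-r_t\xs=(r_t-1)(u_t-\xs)+\bigl(g_y(u_t)-(\xs-u_t)\bigr).
\end{equation}
Lemma~\ref{lem:det}(a) with $b=r_t\xs$, together with \eqref{eq:hyp}, now gives
\[
  \|x^{(t+1)}-r_t\xs\|\le2|r_t-1|\,e_t+2^{-10}(e_t+\gamma)\le7\cdot2^{-t-11}<2^{-(t+1)-7}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:m}, Lemma~\ref{lem:raic} applies with $\delta=2^{-21}\eps$. The AM--GM inequality gives $\sqrt{\delta d}\le2^{-11}d+2^9\delta$ for $d\ge0$, and $(2^9+15)\delta\le2^{-11}\eps$. So, with probability at least $1-\rho$,
\begin{equation}\label{eq:linear}
  \ip{h_A(p,q)-(p-q)}{w}\le2^{-11}\bigl(\|p-q\|+\eps\bigr)
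  \qquad\text{for all }p,q,w\in K .
\end{equation}
For $y=\sign(A\xs)$ we have $g_y(u)=h_A(\xs,u)$. Thus \eqref{eq:hyp} holds with $\gamma=\eps$ for every target at once, and Lemma~\ref{lem:iter} applies.
\end{proof}

\subsection{Adversarial Corruptions}

The next theorem recovers Theorem~4.5 and Corollary~4.6 of \cite{MMu26}. The absolute constants in our error floor are larger than the values chosen there.

\begin{theorem}[Early recovery with flipped signs]\label{thm:adv}
Let $0<\eps\le1/64$ and $0\le\tau\le1$, and assume \eqref{eq:m}. Put
\[
  \beta=\sqrt{\eps\tau}+\tau\sqrt{\log(2e/\tau)},\qquad\gamma=\eps+2^{14}\beta,
\]
with $\beta=0$ if $\tau=0$, and suppose that $\gamma\le1/64$. With probability at least $1-\rho$, the conclusion of Lemma~\ref{lem:iter} holds for all $s$-sparse unit vectors $\xs,x^{(0)}$ and all $y\in\{\pm1\}^m$ that differ from $\sign(A\xs)$ in at most $\tau m$ places.
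\end{theorem}

\begin{proof}
The case $\tau=0$ was proved above, so let $\tau>0$. Write $y=\sign(A\xs)+2b$, where $b\in\{0,\pm1\}^m$ has at most $\tau m$ nonzero entries. Then
\[
  g_y(u)=h_A(\xs,u)+\frac\eta mA^\top b .
\]
There are at most $(2e/\tau)^{\tau m}$ such vectors $b$. Let $N$ be the net of Fact~\ref{fact:net} with $\delta=1/8$. For fixed $b$ and $w\in N$, the variable $\ip b{Aw}$ is a centered Gaussian of variance at most $\tau m$. By a union bound, except with probability $2|N|e^{-\eps m}\le\rho/2$, all these pairs satisfy
\[
  |\ip b{Aw}|\le\sqrt{2\tau m\bigl(\tau m\log(2e/\tau)+\eps m\bigr)}\le\sqrt2\,m\beta .
\]
By \eqref{eq:seminorm}, it follows that $\frac\eta m\ip{A^\top b}{w}\le\frac43\sqrt2\,\eta\beta\le8\beta$ for all such $b$ and all $w\in K$. Add this to \eqref{eq:linear}, taken with failure probability $\rho/2$. Since $2^{-11}\eps+8\beta=2^{-11}\gamma$, the result is \eqref{eq:hyp}.
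\end{proof}

\section{Discussion}

Lemma~\ref{lem:raic} is not tied to the unnormalized algorithm. Applied with $\min\{2s,n\}$ in place of $s$, it covers all $3s$-sparse test vectors $w$. It therefore gives RAIC in the form of \cite[Definition~2.5]{MMu26}, with $c_1=1$ and $c_2=15$, and rescaling $\delta$ makes both constants as small as desired. Arguments that use this condition as a black box, such as the analysis of normalized BIHT in \cite{MM24a}, inherit the shorter proof and the smaller measurement bound.

We have not tried to optimize the absolute constants, and the one hidden in \eqref{eq:m} is large. We have also not revisited the results of \cite{MMu26} on late iterates. In particular, this note does not settle their question of whether $\widetilde O(s/\eps)$ noiseless Gaussian measurements keep BIHT accurate at all times after $T$, for every target.

\begin{thebibliography}{JLBB13}

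\bibitem[BB08]{BB08}
P.~Boufounos and R.~Baraniuk.
1-bit compressive sensing.
\emph{Conference on Information Sciences and Systems}, 2008.

\bibitem[CM26]{CM26}
J.~Chen and A.~Maleki.
Instance optimal sparse recovery from nonlinear observations: a unified framework.
arXiv:2609.02120, 2026.

\bibitem[CY24]{CY24}
J.~Chen and M.~Yuan.
Optimal quantized compressed sensing via projected gradient descent.
arXiv:2407.04951, 2024.

\bibitem[FJPY20]{FJPY20}
M.~Friedlander, H.~Jeong, Y.~Plan and \"O.~Y{\i}lmaz.
NBIHT: an efficient algorithm for 1-bit compressed sensing with optimal error decay rate.
arXiv:2012.12886, 2020.

\bibitem[JLBB13]{JLBB13}
L.~Jacques, J.~Laska, P.~Boufounos and R.~Baraniuk.
Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors.
\emph{IEEE Transactions on Information Theory} 59(4), 2013.

\bibitem[MM24a]{MM24a}
N.~Matsumoto and A.~Mazumdar.
Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing.
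\emph{Journal of the ACM}, 2024. arXiv:2207.03427.

\bibitem[MM24b]{MM24b}
N.~Matsumoto and A.~Mazumdar.
Robust 1-bit compressed sensing with iterative hard thresholding.
\emph{ACM--SIAM Symposium on Discrete Algorithms}, 2024.

\bibitem[MMu26]{MMu26}
A.~Mazumdar and P.~Mukherjee.
On the role of normalization in binary iterative hard thresholding for 1-bit compressed sensing.
arXiv:2607.15530, 2026.

\bibitem[Nie92]{Nie92}
W.~Niemiro.
Asymptotics for $M$-estimators defined by convex minimization.
\emph{Annals of Statistics} 20(3):1514--1533, 1992.

\bibitem[PV14]{PV14}
Y.~Plan and R.~Vershynin.
Dimension reduction by random hyperplane tessellations.
\emph{Discrete \& Computational Geometry} 51, 2014.

\bibitem[Roc70]{Roc70}
R.~T.~Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem[Ver18]{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

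\end{thebibliography}

\end{document}
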